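# Fabry's gap theorem for the Schur algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schur parameters of a holomorphic self-map of the disk are a nonlinear substitute for its Taylor coefficients. We determine when gaps in this sequence obstruct analytic continuation. If the distances between consecutive nonzero parameters tend to infinity, and the parameters do not decay exponentially, then the unit circle is a natural boundary. No regularity of the gaps or of the parameters is assumed. This is the counterpart, for Schur's continued fraction, of Leighton's conjecture on C-fractions. It implies that a measure with sparse Verblunsky coefficients is real analytic either on the whole circle or on no arc. We also find the sharp arc length for bounded gaps, prove analogues of Fabry's density, sign-change and ratio theorems, and obtain a natural boundary for Weyl functions of sparse Schrödinger potentials. The proofs combine an invariance property of the Schur algorithm outside the disk with a tail estimate that is stable under nonlinear perturbation.

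## 1 Introduction

The Schur algorithm encodes a holomorphic map $f$ of the unit disk into itself by a sequence of numbers $\gamma_n$. These are the recurrence coefficients of orthogonal polynomials on the circle, and the reflection coefficients of a discrete scattering problem. To first order, $f$ equals $\sum\gamma_nz^n$. For this power series Fabry's theorem [10] gives a natural boundary whenever the gaps between nonzero terms tend to infinity. The higher order terms, however, fill in the gaps. Unless the $\gamma_n$ decay exponentially, there is no evident reason why these terms could not cancel the singularities on some arc.

The present paper shows that they cannot. Our results are as follows.

I. Gaps tending to infinity force a natural boundary, unless the parameters decay exponentially.

II. With the same exception, gaps of length at least $M$ prevent the associated measure from being positive and analytic on any closed arc of length $2\pi/M$. This length is optimal.

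III. For parameters tending to zero, analytic continuation of $f$ passes to a linear power series formed from renormalized limits of the $\gamma_n$. Classical theorems on singularities can thus be transferred to the Schur algorithm.

IV. The gap theorem holds for the Weyl function of a Schrödinger operator whose potential is a sequence of increasingly separated bumps.

For example, put $\gamma_{k^2}=2^{-k}$ for $k\ge1$ and $\gamma_n=0$ otherwise. By Baxter's theorem the associated measure has a positive $C^\infty$ density. Result I shows that this density is nowhere analytic.

### 1.1 Related literature

The best known gap problem for continued fractions is Leighton's conjecture. It asserts that a C-fraction with partial numerators $a_kz^{\alpha_k}$ has the unit circle as natural boundary if $\alpha_k\to\infty$ and $|a_k|^{1/\alpha_k}\to1$. Gonchar [11] proved this for nondecreasing exponents, and Buslaev [5] extended his theorem to polynomial numerators with a limiting zero distribution. In Schur's fraction the role of the exponents is played by the gaps. Our theorem needs no monotonicity and only a limit superior condition on the coefficients. It does not imply Leighton's conjecture for C-fractions.

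For Schur parameters two regimes were understood. If $\limsup|\gamma_n|^{1/n}=1/R<1$, the scattering function and its linear approximation have the same singularities in $R\le|z|<R^3$, by work of Simon [19] and of Deift and Östensson [6]. This annulus is empty when $R=1$.

At the other extreme, sparse parameters may destroy the absolutely continuous part of the measure. This happens when they do not tend to zero, by Remling's theorem [17] in the version for the circle [3]. It also happens for very sparse sequences that are not square summable [18, Ch. 12], as for the potentials studied in [15, 13]. Such arguments give no information when the measure has a positive density. To our knowledge, the range between the two regimes has not been treated.

For power series, Agmon [1] introduced renormalized limits of the coefficient sequence and showed that they inherit analytic continuation. Breuer and Simon [4] developed the analogy between this method and right limits in spectral theory. Proposition 4.3 below is a version of Agmon's extension of M. Riesz's lemma, in which the coefficients may depend on the variable. Its proof uses a pseudoanalytic extension in the sense of Dyn'kin [7], together with a Gaussian weight of the kind familiar from the FBI transform.

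## 2 The Schur algorithm

Let $\mathbb D$ be the open unit disk and $\mathbb T$ its boundary. Throughout, $f:\mathbb D\to\mathbb D$ is holomorphic and is not a finite Blaschke product. Its Schur iterates $f_n:\mathbb D\to\mathbb D$ and parameters $\gamma_n\in\mathbb D$ are defined by

$$
f_0=f,\qquad \gamma_n=f_n(0),\qquad zf_{n+1}=\frac{f_n-\gamma_n}{1-\bar\gamma_nf_n}.\tag{2.1}
$$

Every sequence in $\mathbb D$ arises from exactly one such $f$. Clearing the denominator gives

$$
f_n-zf_{n+1}=\gamma_n-\bar\gamma_n\,zf_nf_{n+1}.\tag{2.2}
$$

Without its last term, (2.2) is the recurrence for the tails of $\sum\gamma_nz^n$.

### 2.1 Regular points

The formula

$$
\frac{1+zf(z)}{1-zf(z)}=\int_{\mathbb T}\frac{w+z}{w-z}\,d\mu(w)\tag{2.3}
$$

puts these functions $f$ in bijection with the probability measures $\mu$ of infinite support. By Geronimus' theorem, the $\gamma_n$ are the Verblunsky coefficients of $\mu$. See [18] for these facts.

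**Definition 2.1.** A point $z_0\in\mathbb T$ is *regular* if $f$ continues holomorphically to a neighbourhood of $z_0$ and $|f(z_0)|<1$.

The regular points form an open set. If $\mu$ is given on an arc by a real analytic density, then deforming the contour in (2.3) continues the integral across that arc. Taking real parts in (2.3) then shows that $z_0$ is regular exactly when $\mu$ is given near $z_0$ by a positive real analytic density.

### 2.2 Essential questions

If the $\gamma_n$ decay exponentially, every point of $\mathbb T$ is regular, by the theorem of Nevai and Totik [14]. We are therefore concerned with the case

$$
\limsup_{n\to\infty}|\gamma_n|^{1/n}=1.\tag{2.4}
$$

The following example shows what can be expected. Substitution in (2.1) shows that the iterates of $1/(2-z)$ are $1/\bigl(k+2-(k+1)z\bigr)$. Consequently, for each integer $M\ge1$,

$$
f(z)=\frac1{2-z^M}\quad\text{has}\quad\gamma_{Mk}=\frac1{k+2},\quad\text{and }\gamma_n=0\text{ if }M\nmid n.\tag{2.5}
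$$

This function satisfies (2.4) and is rational. Its only nonregular points are the $M$th roots of unity. Two questions arise. Do gaps tending to infinity rule out continuation altogether? And with gaps of length $M$, can an arc of regular points be longer than those in (2.5)?

## 3 Statement of the main results

### 3.1 Key ingredients: peaks and peak limits

Ordinary limits of translates of $(\gamma_n)$ vanish when $\gamma_n\to0$. We therefore renormalize at indices where the sequence is locally almost maximal.

**Definition 3.1.** Let $(a_n)_{n\ge0}$ be bounded and nonnegative, with $\limsup a_n^{1/n}=1$. Choose positive integers $s_j\to\infty$ with $a_{s_j}>0$ and $a_{s_j}^{1/s_j}\to1$. For each $j$, let $m_j$ be an index that maximizes

$$
n\longmapsto a_n\exp\bigl(-(n-s_j)^2/s_j\bigr).
$$

We call $(m_j)$ a *peak sequence* for $(a_n)$.

Define the envelope

$$
E_j(n)=a_{m_j}\exp\frac{(n-s_j)^2-(m_j-s_j)^2}{s_j}.
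$$

Maximality of $m_j$ gives

$$
a_n\le E_j(n)\quad\text{and}\quad a_{s_j}\le E_j(s_j)\le E_j(n)\qquad(n\ge0).\tag{3.1}
$$

It also gives $(m_j-s_j)^2/s_j\le\log(a_{m_j}/a_{s_j})=o(s_j)$. Hence

$$
m_j/s_j\to1,\qquad E_j(m_j+l)/a_{m_j}\to1\quad\text{for each }l\in\mathbb Z.\tag{3.2}
$$

Now assume (2.4) and take $a_n=|\gamma_n|$. By (3.1) and (3.2), we may pass to a subsequence along which all the limits

$$
c_l=\lim_{j\to\infty}\frac{\gamma_{m_j+l}}{\gamma_{m_j}}\qquad(l\in\mathbb Z)\tag{3.3}
$$

exist. We call $c$ a *peak limit* of $\gamma$. It satisfies $c_0=1$ and $|c_l|\le1$.

### 3.2 Gap theorems

**Theorem 3.2.** *Suppose that $\gamma_n=0$ outside a sequence $n_1<n_2<\cdots$ with $n_{k+1}-n_k\to\infty$, or more generally with $n_{k+q}-n_k\to\infty$ for some fixed $q\ge1$. If (2.4) holds, then $f$ has no meromorphic continuation across any arc of $\mathbb T$.*

By §2.1 and the Nevai–Totik theorem, this has an immediate consequence for measures.

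**Corollary 3.3.** *Let the Verblunsky coefficients of $\mu$ be supported on a sequence as in Theorem 3.2. If $\mu$ is given by a real analytic density on one open arc, then the coefficients decay exponentially, and $\mu$ has a positive real analytic density on all of $\mathbb T$.*

**Theorem 3.4.** *Let $M\ge1$ be an integer. Suppose that $\gamma_n=0$ outside a sequence with $\liminf(n_{k+1}-n_k)\ge M$, and that (2.4) holds. Then every closed arc of length $2\pi/M$ contains a point that is not regular.*

Example (2.5) shows that "closed" cannot be replaced by "open". It also shows that the nonregular point need not be a singularity of $f$.

### 3.3 How singularities depend on the parameters

**Theorem 3.5.** *Suppose that $\gamma_n\to0$ and that (2.4) holds. Let $c$ be a peak limit of $\gamma$. Then the functions*

$$
\sum_{l\ge0}c_lz^l\quad(|z|<1)\qquad\text{and}\qquad-\sum_{l<0}c_lz^l\quad(|z|>1)
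$$

*are analytic continuations of one another through every regular point of $f$.*

The *upper uniform density* of a set $\Lambda$ of integers is

$$
\lim_{L\to\infty}\frac1L\sup_m\#\bigl(\Lambda\cap[m,m+L)\bigr).
$$

A real sequence *changes sign at* $n$ if its $n$th term and the last nonzero term before it have opposite signs.

**Theorem 3.6.** *Assume (2.4), and let $0\le D\le1$.*

(a) *If $\gamma_n\to0$ and the support of $\gamma$ has upper uniform density at most $D$, then every closed arc of length $2\pi D$ contains a nonregular point.*

(b) *If the $\gamma_n$ are real, tend to zero, and change sign on a set of upper uniform density at most $D$, then $\{e^{i\theta}:|\theta|\le\pi D\}$ contains a nonregular point.*

(c) *If $\gamma_n/\gamma_{n+1}\to z_0\in\mathbb T$, then $z_0$ is not regular.*

### 3.4 Sparse potentials

Let $W$ be a bounded real measurable function, supported in $[0,1]$ and not zero almost everywhere. Let $(\lambda_k)$ be a bounded real sequence. Let $t_1>0$ and $t_{k+1}-t_k\ge2$, and set

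$$
V(t)=\sum_k\lambda_kW(t-t_k).
$$

For $\operatorname{Im}E>0$, let $u$ be a nonzero solution of $-u''+Vu=Eu$ in $L^2(0,\infty)$. The Weyl function of $V$ is $\mathfrak m(E)=u'(0)/u(0)$.

**Theorem 3.7.** *If $t_{k+1}-t_k\to\infty$ and $\limsup|\lambda_k|^{1/t_k}=1$, then $\mathfrak m$ has no meromorphic continuation from the upper half plane across any subinterval of $(0,\infty)$.*

## 4 Proof of the main results

### 4.1 The iterates near a regular point

The tails of a power series continue wherever the series does. Schur iterates could in principle acquire new poles at every step. The first lemma rules this out near a regular point.

**Lemma 4.1.** *Let $z_0$ be regular. There is a disk $U$ centred at $z_0$ to which every $f_n$ continues holomorphically, with $|f_n|<1$ and $|zf_{n+1}|<1$ on $U$. Moreover, $\sup_n\max_I|f_n|<1$ for every compact set $I$ of regular points.*

*Proof.* Choose $U$, not containing $0$, on which $f$ is holomorphic and $|f|<1$. Suppose that $f_n$ has these two properties. Then (2.1) defines $f_{n+1}$ holomorphically on $U$, and $|zf_{n+1}|<1$ there. On $U\setminus\mathbb D$ this gives $|f_{n+1}|<1/|z|\le1$. On $U\cap\mathbb D$ we have $|f_{n+1}|<1$ because $f_{n+1}$ is a Schur iterate. The first assertion follows by induction.

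The family $(f_n)_{n\ge1}$ is thus normal on $U$, and each limit function $g$ satisfies $|g|\le\min(1,1/|z|)$. Such a $g$ is not a unimodular constant, so $|g|<1$ on $U$ by the maximum principle. Hence $\sup_n|f_n|$ is bounded away from $1$ on compact subsets of $U$. A finite covering of $I$ completes the proof. ∎

**Lemma 4.2.** *Suppose that $\gamma$ has arbitrarily long runs of zeros and that $f$ continues meromorphically across an arc. Then $f$ has a regular point.*

*Proof.* Since $|f|<1$ in $\mathbb D$, there are no poles on the arc, and $|f|\le1$ there. If no point is regular, then $|f|=1$ on a closed arc $J$ of length $|J|>0$. By (2.1), every $f_n$ is then holomorphic and unimodular on $J$.

Let $\Delta_n$ be the increment of $\arg f_n$ along $J$, taken counterclockwise. We have $\Delta_n\ge0$, because $\partial_\theta\arg f_n=\partial_r\log|f_n|\ge0$ on $J$. An automorphism of the disk lifts on the boundary to an increasing homeomorphism of $\mathbb R$ that commutes with translation by $2\pi$. Therefore (2.1) gives

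$$
\Bigl\lfloor\frac{\Delta_n}{2\pi}\Bigr\rfloor=\Bigl\lfloor\frac{\Delta_{n+1}+|J|}{2\pi}\Bigr\rfloor\ge\Bigl\lfloor\frac{\Delta_{n+1}}{2\pi}\Bigr\rfloor,
$$

so the $\Delta_n$ are bounded. But if $\gamma_n=\dots=\gamma_{n+d-1}=0$, then $f_n=z^df_{n+d}$ and $\Delta_n\ge d|J|$. Since $d$ can be arbitrarily large, this is a contradiction. ∎

### 4.2 A stable tail estimate

We use the variable $\zeta=x+i\theta$, which will later be $\log z$. Fix $\theta_0\in\mathbb R$ and $0<r\le1/4$, and put

$$
Q=\{|x|<3r,\ |\theta-\theta_0|<3r\},\qquad Q'=\{|x|<r/4,\ |\theta-\theta_0|<r/4\}.
$$

**Proposition 4.3.** *Let $(a_n)$ and $(m_j)$ be as in Definition 3.1. Let $F_n$, $n\ge0$, be holomorphic on $Q$ and satisfy there*

$$
|F_n|\le K,\qquad|F_n-e^\zeta F_{n+1}|\le Ka_n.\tag{4.1}
$$

*Then there is a constant $C$, depending only on $K$ and $r$, such that for every $l\in\mathbb Z$,*

$$
\limsup_{j\to\infty}\ \frac{\sup_{Q'}|F_{m_j+l}|}{a_{m_j}}\le C.
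$$

*Proof.* We may take $K=1$. Fix $l$, let $j$ be large, and write

$$
s=s_j,\qquad p=m_j+l,\qquad\xi=-2(p-s)/s.
$$

By (3.2), $\xi\to0$ and $p>s/2$. The envelope satisfies

$$
E_j(p+n)=E_j(p)\,e^{-n\xi+n^2/s}.
$$

For integers $n\ge-p$, define

$$
R_n(\zeta)=\frac{e^{n(\zeta+\xi)}F_{p+n}(\zeta+\xi)}{E_j(p)}.
$$

These functions are holomorphic near the rectangle $|x|\le r$, $|\theta-\theta_0|\le2r$. On that rectangle, (3.1) and (4.1) give

$$
|R_n-R_{n+1}|\le e^{nx+n^2/s},\qquad|R_n|\le e^{nx+\varepsilon s}\qquad(|n|\le s/2),\tag{4.2}
$$

where $\varepsilon=|\xi|/2+|\log a_s|/s$ tends to $0$. We must bound $R_0$ independently of $j$.

*Step 1: a moving index.* Put $\tau=-sx/2$ and $\nu=\lfloor\tau\rfloor$, and define

$$
\Psi=(\nu+1-\tau)R_\nu+(\tau-\nu)R_{\nu+1}.
$$

Since $|\tau|\le s/8$, the bounds (4.2) apply to these indices. The function $\Psi$ is Lipschitz, and almost everywhere

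$$
\bar\partial\Psi=\frac s4\,(R_\nu-R_{\nu+1}).
$$

We have $\nu x+\nu^2/s=(\nu-\tau)^2/s-sx^2/4$. Also $nx\le1-sx^2/2$ for $n=\nu$ and $n=\nu+1$. Hence (4.2) yields

$$
|\bar\partial\Psi|\le s\,e^{-sx^2/4},\qquad|\Psi|\le e^{1+\varepsilon s-sx^2/2}.\tag{4.3}
$$

*Step 2: a Gaussian weight.* Fix $\theta_1$ with $|\theta_1-\theta_0|\le r$. On the square $S=\{|x|\le r,\ |\theta-\theta_1|\le r\}$, set

$$
H(\zeta)=\Psi(\zeta)\exp\bigl(s(\zeta-i\theta_1)^2/4\bigr).
$$

The exponential has modulus $\exp\bigl(s(x^2-(\theta-\theta_1)^2)/4\bigr)$. By (4.3), $|\bar\partial H|\le s$ in $S$. On $\partial S$, again by (4.3),

$$
|H|\le\exp\bigl(1+\varepsilon s-sr^2/4\bigr)\le1
$$

for large $j$, uniformly in $\theta_1$.

Apply the Cauchy–Pompeiu formula at $\zeta=x+i\theta_1$, where $|x|\le r/2$. This point has distance at least $r/2$ from $\partial S$, and $S$ lies in the disk of radius $2r$ about it. Thus $|H(\zeta)|\le8/\pi+4rs\le2s$. Since $\theta_1$ was arbitrary,

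$$
|\Psi(\zeta)|\le2s\,e^{-sx^2/4}\le\frac3{x^2}\qquad(0<|x|\le r/2,\ |\theta-\theta_0|\le r).\tag{4.4}
$$

*Step 3: return to the index $0$.* The difference $R_0-\Psi$ is a combination of terms $R_n-R_{n+1}$ with coefficients in $[-1,1]$. The indices are $0\le n\le\nu$ if $x<0$, and $\nu\le n\le-1$ if $x>0$. In both cases $nx=-|n||x|$ and $|n|\le s|x|/2+1$, so that

$$
nx+n^2/s\le1-|n||x|/2.
$$

Summing the geometric series gives $|R_0-\Psi|\le e(1+2/|x|)$. Together with (4.4), and since $|x|\le1/8$, this gives

$$
|R_0(\zeta)|\le4/x^2\qquad(0<|x|\le r/2,\ |\theta-\theta_0|\le r).\tag{4.5}
$$

*Step 4: crossing the line $x=0$.* As in the proof of Riesz's lemma (see [4]), consider the holomorphic function

$$
\bigl(\zeta-i(\theta_0+r)\bigr)^2\bigl(\zeta-i(\theta_0-r)\bigr)^2R_0(\zeta)
$$

on the rectangle $|x|\le r/2$, $|\theta-\theta_0|\le r$. On each horizontal side, one of the two squared factors has modulus $x^2$. By (4.5), the function is therefore bounded on the whole boundary by a constant depending only on $r$. The maximum principle gives $|R_0|\le C(r)$ for $|x|\le r/2$, $|\theta-\theta_0|\le r/2$.

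Once $|\xi|<r/4$, this says that $|F_p|\le C(r)E_j(p)$ on $Q'$. Finally, $E_j(p)/a_{m_j}\to1$ by (3.2). ∎

**Corollary 4.4.** *In the setting of Proposition 4.3, there is a subsequence along which $F_{m_j+l}/a_{m_j}\to G_l$ locally uniformly on $Q'$ for every $l$, with $|G_l|\le C$. Suppose that $a_{m_j+l}/a_{m_j}\to0$ either for all $l<l_0$ or for all $l\ge l_0$. Then $G_{l_0}\equiv0$.*

*Proof.* The first assertion follows from Montel's theorem and a diagonal argument. If $a_{m_j+l}/a_{m_j}\to0$, then (4.1) gives $G_l=e^\zeta G_{l+1}$.

In the first case, $G_{l_0}=e^{-N\zeta}G_{l_0-N}$ for all $N\ge1$, so $G_{l_0}$ vanishes where $x>0$. In the second case, $G_{l_0}=e^{N\zeta}G_{l_0+N}$, so it vanishes where $x<0$. In either case it vanishes identically. ∎

### 4.3 The linear limit

**Lemma 4.5.** *Assume (2.4), let $c$ be the peak limit (3.3), and let $z_0$ be regular. Along a subsequence, the functions $f_{m_j+l}/\gamma_{m_j}$ converge locally uniformly on a fixed neighbourhood $U'$ of $z_0$ to holomorphic functions $g_l$. These are bounded uniformly in $l$ and have the following properties.*

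(i) *If $c_l=0$ for all $l<l_0$, then $g_{l_0}\equiv0$.*

(ii) *If $\gamma_{m_j}\to0$, then for $z\in U'$,*

$$
g_l(z)=\sum_{n\ge0}c_{l+n}z^n\quad(|z|<1),\qquad g_l(z)=-\sum_{n<0}c_{l+n}z^n\quad(|z|>1).
$$

*Proof.* Write $z_0=e^{i\theta_0}$, and choose $r$ so small that $\exp Q$ lies in the disk $U$ of Lemma 4.1. By that lemma and (2.2), the functions $F_n(\zeta)=f_n(e^\zeta)$ satisfy (4.1) with $a_n=|\gamma_n|$ and $K=2$. Pass to a subsequence along which $\gamma_{m_j}/|\gamma_{m_j}|$ converges. Corollary 4.4 then gives the convergence on $U'=\exp Q'$, the uniform bound, and (i).

For (ii), put $n=m_j+l$ in (2.2) and divide by $\gamma_{m_j}$. The nonlinear term is then $O(|\gamma_{m_j}|^2)$, so in the limit

$$
g_l-zg_{l+1}=c_l.
$$

Iterate this relation forwards when $|z|<1$ and backwards when $|z|>1$. The remainders tend to zero because the $g_l$ are uniformly bounded. ∎

Theorem 3.5 is part (ii) with $l=0$.

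**Proof of Theorem 3.2.** Suppose that $f$ continues meromorphically across an arc. The sequence $\gamma$ has arbitrarily long runs of zeros, so Lemma 4.2 provides a regular point.

Take a peak limit $c$, along a subsequence for which $|\gamma_{m_j}|$ converges to some $\kappa\ge0$. Since $n_{k+q}-n_k\to\infty$, at most $q$ of the $c_l$ are nonzero. Let $l_0$ be the least index with $c_{l_0}\neq0$. By Lemma 4.5(i), $g_{l_0}\equiv0$.

If $\kappa=0$, Lemma 4.5(ii) identifies $g_{l_0}$ on $U'\cap\mathbb D$ with a polynomial whose constant term is $c_{l_0}\ne0$. This is a contradiction.

If $\kappa>0$, we use that $f_{m_j+l_0}\to0$ on $U'\cap\mathbb D$. By Vitali's theorem the same holds on $\mathbb D$. Evaluating at $0$ gives $\gamma_{m_j+l_0}\to0$. But $|\gamma_{m_j+l_0}|\to\kappa|c_{l_0}|>0$, again a contradiction. ∎

**Proof of Theorem 3.6.** We use the classical theorems of Fabry and Pólya [16]; see also [9]. Let $\sum b_nz^n$ have radius of convergence $1$.

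- If the support of $b$ has upper uniform density at most $D$, then every closed arc of length $2\pi D$ contains a singular point.
- If $b$ is real and changes sign on a set of upper uniform density at most $D$, then the arc $|\theta|\le\pi D$ contains a singular point.

The classical statements use Pólya's maximum density, which does not exceed the upper uniform density.

For (a) and (b), let $c$ be a peak limit and put $G(z)=\sum_{l\ge0}c_lz^l$. In case (a), each finite subset of the support of $c$ lies in a translate of the support of $\gamma$. In case (b), $c$ is real. If it has $N$ sign changes in a window, then $\gamma$ has at least $N-1$ in a translate of that window. So in each case the coefficients of $G$ inherit the density bound $D$.

Suppose that the arc in question consists of regular points. By Theorem 3.5, $G$ has no singular point on it. Its radius of convergence $R$ therefore exceeds $1$. Theorem 3.5 also shows that $G=-\sum_{l<0}c_lz^l$ on an open subset of the annulus $1<|z|<R$, and hence on the whole annulus. Thus $G$ extends to an entire function that tends to $0$ at infinity. This contradicts $G(0)=c_0=1$.

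For (c), every peak limit equals $c_l=z_0^{-l}$. Suppose that $z_0$ is regular. By Lemma 4.1, $\rho=\sup_n|f_n(z_0)|<1$. By (2.2),

$$
f_n(z_0)-z_0f_{n+1}(z_0)=\gamma_n(1+\delta_n),\qquad|\delta_n|\le\rho^2.
$$

Summation gives, for each $L\ge1$,

$$
\frac{f_{m_j}(z_0)-z_0^Lf_{m_j+L}(z_0)}{\gamma_{m_j}}=\sum_{l=0}^{L-1}z_0^l\,\frac{\gamma_{m_j+l}}{\gamma_{m_j}}\,(1+\delta_{m_j+l}).
$$

Let $j\to\infty$ along the subsequence of Lemma 4.5. The limit of the left side is bounded independently of $L$. The real part of the right side has limit at least $L(1-\rho^2)$. For large $L$ this is impossible. ∎

### 4.4 Bounded gaps

To deduce Theorem 3.4 from Theorem 3.6(a), we must show that $\gamma_n\to0$. We do so by testing the identity behind Szegő's theorem against a periodic version of Ingham's kernel [12].

**Lemma 4.6.** *Suppose that the indices $n\ge N_0$ with $\gamma_n\neq0$ are at least $M$ apart, and that some closed arc of length $2\pi/M$ consists of regular points. Then $\sum|\gamma_n|^2<\infty$.*

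*Proof.* We first construct a compact set $I$ of regular points and a real trigonometric polynomial $P$ of degree at most $M-1$, such that $P\le0$ off $I$ and $P$ has positive mean $P_0$. If $M=1$, take $I=\mathbb T$ and $P=1$.

Let $M\ge2$. Since regular points form an open set, they contain an arc $I=\{e^{i\theta}:|\theta-\theta_0|\le\beta\}$ with $\pi/M<\beta<\pi$. With $t=\theta-\theta_0$, put

$$
P=(\cos t-\cos\beta)\,\frac{\cos^2(Mt/2)}{\bigl(\cos t-\cos(\pi/M)\bigr)^2}.
$$

The function $\cos^2(Mt/2)$ is a polynomial of degree $M$ in $\cos t$, with a double zero at $\cos(\pi/M)$. So $P$ is a trigonometric polynomial of degree $M-1$, and $P\le0$ off $I$. Its mean equals its average over the $M$ equally spaced points $t=(2l+1)\pi/M$. It is positive at $t=\pm\pi/M$ and zero at the others, so $P_0>0$.

For $N>N_0$, define

$$
h_N=0,\qquad h_n=\frac{\gamma_n+zh_{n+1}}{1+\bar\gamma_nzh_{n+1}}\quad(N_0\le n<N).
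$$

These rational functions have modulus less than $1$ on $\overline{\mathbb D}$. On $\mathbb T$ they satisfy

$$
1-|h_n|^2=\frac{(1-|\gamma_n|^2)(1-|h_{n+1}|^2)}{|1+\bar\gamma_nzh_{n+1}|^2}.
$$

Hence the nonnegative function $L_N=-\log(1-|h_{N_0}|^2)$ is given on $\mathbb T$ by

$$
L_N=-\sum_{n=N_0}^{N-1}\log(1-|\gamma_n|^2)+2\operatorname{Re}\sum_{n=N_0}^{N-1}\log(1+\bar\gamma_nzh_{n+1}).
$$

If $\gamma_n\ne0$, the next $M-1$ parameters vanish, so $zh_{n+1}=O(z^M)$. The second sum is therefore orthogonal to $P$. It follows that

$$
P_0\sum_{n=N_0}^{N-1}|\gamma_n|^2\le\int_{\mathbb T}PL_N\,\frac{d\theta}{2\pi}\le\int_IPL_N\,\frac{d\theta}{2\pi}.\tag{4.6}
$$

For fixed $z\in I$, the composition of the maps $w\mapsto(\gamma_n+zw)/(1+\bar\gamma_nzw)$, $N_0\le n<N$, is an automorphism of $\mathbb D$. It sends $0$ to $h_{N_0}(z)$ and $f_N(z)$ to $f_{N_0}(z)$. In the hyperbolic metric $d$, therefore,

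$$
d\bigl(0,h_{N_0}(z)\bigr)\le d\bigl(0,f_{N_0}(z)\bigr)+d\bigl(0,f_N(z)\bigr).
$$

By Lemma 4.1, the right side is bounded uniformly in $N$ and $z\in I$. So $L_N$ is uniformly bounded on $I$, and (4.6) gives the result. ∎

**Proof of Theorem 3.4.** If a closed arc of length $2\pi/M$ consisted of regular points, Lemma 4.6 would give $\gamma_n\to0$. The support of $\gamma$ has upper uniform density at most $1/M$, so this contradicts Theorem 3.6(a). ∎

### 4.5 Proof of Theorem 3.7

Suppose that $\mathfrak m$ continues meromorphically across an interval in $(0,\infty)$. After shrinking the interval, the continuation is holomorphic, and $\operatorname{Im}\mathfrak m\ge0$ on the interval. Plane waves cut off inside the long gaps of $V$ show that $[0,\infty)$ lies in the spectrum of the Dirichlet operator $-d^2/dt^2+V$. By Stieltjes inversion, $\operatorname{Im}\mathfrak m$ cannot vanish on the whole interval. So $\operatorname{Im}\mathfrak m>0$ on a disk $U$ centred at some $E_0>0$.

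For $E\in U$, let $u$ be the solution with $u(0)=1$ and $u'(0)=\mathfrak m(E)$. Then

$$
\frac d{dt}\operatorname{Im}(u'\bar u)=-(\operatorname{Im}E)\,|u|^2.
$$

If $\operatorname{Im}E\le0$, this gives $\operatorname{Im}(u'\bar u)\ge\operatorname{Im}\mathfrak m(E)>0$ for all $t\ge0$. If $\operatorname{Im}E>0$, then $u$ is the square integrable solution, and

$$
\operatorname{Im}(u'\bar u)(t)=(\operatorname{Im}E)\int_t^\infty|u|^2>0.
$$

Thus $\mathfrak m_t=u'(t)/u(t)$ is holomorphic on $U$ with positive imaginary part, for every $t\ge0$. This is the analogue of Lemma 4.1.

Write $E=\omega^2$ with $\omega$ near $\sqrt{E_0}$, and put $\zeta=2i\omega$. On a small square $Q$ centred at $2i\sqrt{E_0}$, define

$$
F_t=\frac{\mathfrak m_t-i\omega}{\mathfrak m_t+i\omega}.
$$

These functions are holomorphic and uniformly bounded, since $|1-F_t|\le2|\omega|/\operatorname{Re}\omega$. The Riccati equation $\partial_t\mathfrak m_t=V-\omega^2-\mathfrak m_t^2$ becomes

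$$
\partial_tF_t=-\zeta F_t+V(1-F_t)^2/\zeta.
$$

Integration gives, for $b\ge0$,

$$
F_t-e^{b\zeta}F_{t+b}=-\frac1\zeta\int_0^be^{y\zeta}\,V(t+y)\,(1-F_{t+y})^2\,dy.\tag{4.7}
$$

For integers $n\ge0$, set $a_n=|\lambda_k|$ if $|t_k-n|<1$, and $a_n=0$ if there is no such $k$. Then $\limsup a_n^{1/n}=1$. By (4.7) with $b=1$, the functions $F_n$ satisfy (4.1) for some $K$.

Let $(m_j)$ be a peak sequence. Let $T_j$ be the point $t_k$ within distance $1$ of $m_j$, and let $\eta_j\ne0$ be the corresponding $\lambda_k$. For each fixed $l$ with $|l|\ge2$, we have $a_{m_j+l}=0$ for large $j$. By Corollary 4.4, along a subsequence, $F_{m_j-1}$ and $F_{m_j+2}$ are $o(|\eta_j|)$ on $Q'$. For large $j$, the potential vanishes on $(m_j-1,T_j)$ and on $(T_j+1,m_j+2)$. So (4.7) gives

$$
F_{T_j}=o(|\eta_j|),\qquad F_{T_j+1}=o(|\eta_j|)\qquad\text{pointwise on }Q'.\tag{4.8}
$$

Pass to a further subsequence with $\eta_j\to\eta$.

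Suppose first that $\eta=0$. By (4.7) and (4.8), $F_{T_j+y}\to0$ uniformly in $y\in[0,1]$, at each point of $Q'$. Take $t=T_j$ and $b=1$ in (4.7), and divide by $\eta_j$. In the limit,

$$
\int_0^1e^{y\zeta}W(y)\,dy=0\qquad(\zeta\in Q').
$$

The integral is entire in $\zeta$, so $W=0$ almost everywhere. This is a contradiction.

Suppose now that $\eta\ne0$. By (4.8), both $\mathfrak m_{T_j}$ and $\mathfrak m_{T_j+1}$ tend to $i\omega$. By continuous dependence on parameters, the solution of

$$
-v''+\eta Wv=\omega^2v,\qquad v(0)=1,\quad v'(0)=i\omega,
$$

satisfies $v'(1)=i\omega v(1)$. It is therefore a multiple of $e^{i\omega t}$ for $t\ge1$, and is square integrable when $\operatorname{Im}\omega>0$. So the Weyl function of $\eta W$ equals $i\omega$ on an open set, and hence everywhere. This is the Weyl function of the zero potential. The Borg–Marchenko theorem states that the Weyl function determines a real half-line potential almost everywhere (see [2]). Thus $\eta W=0$, a contradiction. ∎

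## 5 Conclusions

The nonlinear terms of the Schur algorithm do not cancel the singularities produced by growing gaps, however irregularly the parameters decay. We close by noting what the argument uses and what it leaves open.

### 5.1 The role of positivity

Proposition 4.3 requires only that the iterates be uniformly bounded near one boundary point, and that each step differ from a shift by at most a constant times its coefficient. The uniform bound comes from an invariant region, namely the disk for Schur functions and the upper half plane for Weyl functions. We know of no such region for a general C-fraction, whose tails may acquire poles near the circle. For this reason the method does not settle Leighton's conjecture itself.

### 5.2 Density conditions

For power series, Fabry's theorem holds under the weaker hypothesis $n_k/k\to\infty$, and this is optimal by results of Pólya and Erdős [8]. We have not proved this form for Schur parameters. A set of density zero may contain long dense blocks, and the peaks may all fall inside them. We also do not know whether the assumption $\gamma_n\to0$ can be removed from Theorem 3.6(a) in general. Lemma 4.6 removes it when the density bound comes from a minimal gap.
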